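\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}

\title{Formation of Liesegang patterns: Exact banding criterion and
spacing bounds in the spinodal decomposition scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The late stage of the spinodal decomposition model of Liesegang patterns
is reduced to a free-boundary problem, which is then treated without
further approximation. We obtain the necessary and sufficient condition
for an infinite sequence of bands and show that, whenever it holds, the
band positions lie between two growing geometric series. For fast fronts
near threshold the spacing coefficient $p$ is found exactly to leading
order. At large ratios $a_0/b_0$ of the reagent concentrations $p$ is of
order $1/\ln(a_0/b_0)$, so the Matalon-Packter law can hold only over a
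limited range.
\end{abstract}
\maketitle

A reaction front advancing through a gel often leaves its product behind
in separate bands. The classic example is the {\it Liesegang phenomenon}
\cite{Henisch}, where an electrolyte $A$ of concentration $a_0$ invades a
gel holding an electrolyte $B$ at concentration $b_0$. Three regularities
are usually seen. The $n$-th band appears at a position $x_n$ and a time
$t_n$ with $x_n\sim\sqrt{t_n}$ ({\it time law}), its width is
$w_n\sim x_n$ ({\it width law}), and
\be
p_n\equiv x_{n+1}/x_n-1
\ee
settles to a constant $p>0$ ({\it spacing law}). Measurements of $p$ are
commonly summarized by the {\it Matalon-Packter law} \cite{MP},
\be
p=F(b_0)+G(b_0)\,b_0/a_0 . \label{MP}
\ee

Antal, Droz, Magnin, and R\'acz \cite{ADMR} explained these facts by
spinodal decomposition of the reaction product. Solving a Cahn-Hilliard
equation with a moving source numerically, they found the spacing law and
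values of $p$ compatible with (\ref{MP}). They concluded that bands form
when the concentration deposited by the front lies between the two
spinodal points. The width law was later deduced from the spacing law and
mass conservation \cite{Racz}.

The related analytical work is of two kinds. The first yields approximate
formulas for $p$. These exist for the older threshold theories
\cite{Antal98} and for a moving quench with no mobility ahead of it, where
Foard and Wagner also found that too slow a front produces no pattern
\cite{FW}. The second kind is rigorous but concerns other problems, such
as the Keller-Rubinow model \cite{KR} or the onset of oscillations behind
a Cahn-Hilliard front of constant speed \cite{GS}. Our aim is to treat the
late stage of the model of Ref.~\cite{ADMR} itself, keeping its nonlinear
diffusion, the motion of the band edges, and the transport inside the
bands. We shall derive the exact banding criterion (\ref{window}), the
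two-sided bounds (\ref{bounds}) on $p_n$, and the asymptotic value
(\ref{loglaw}) of the spacing coefficient. These results correct both the
spinodal criterion and eqn (\ref{MP}).

Let $u=m+1$, where $m$ is the magnetization of Ref.~\cite{ADMR}. In
dimensionless units the model reads
\be
u_t=[\phi(u)-u_{xx}]_{xx}+S,\qquad \phi(u)=u(u-1)(u-2). \label{CH}
\ee
The coexisting phases are $u=0$ and $u=2$. The lower spinodal point is
$u_s=1-1/\sqrt3$, and $\mu_s\equiv\phi(u_s)=2/(3\sqrt3)$. On $[0,u_s]$ the
function $\phi$ is increasing and concave, with $\phi'(0)=2$ and
$\phi'(u_s)=0$. The source $S$ is a gaussian of width $\sim t^{1/6}$
centered at $x_f=\sqrt{2D_ft}$ \cite{GR}. Its weight is $c\,\dot x_f$,
where $c=m_0+1$ is the density that the front alone would leave behind.

To reach the late stage, we measure lengths in units of $L$ and times in
units of $L^2$, and let $L\to\infty$. The fourth-order term acquires a
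factor $L^{-2}$ and the width of the source a factor $L^{-2/3}$. In an
interface the chemical potential $\mu=\phi(u)-u_{xx}$ is constant to
leading order, and a profile joining the two stable branches exists only
for $\mu=0$. This standard matching \cite{Pego} leaves
\be
u_t=\mu_{xx}+c\,\dot x_f\,\delta(x-x_f),\qquad \mu=\phi(u), \label{FB}
\ee
with $u\ge2$ in the bands, $0\le u\le u_s$ in the dilute regions, and
$\mu=0$ at every band edge. Equation (\ref{FB}) holds in the sense of
distributions. Thus a right edge $r\ne x_f$ moves according to
$2\dot r=\mu_x(r^+)-\mu_x(r^-)\ge0$, and left edges move to the left.
Bands that touch merge. Away from the front the maximum principle keeps
the dilute phase from exceeding $u_s$. When $u(x_f,t)$ reaches $u_s$, a
band of zero width is born at the front, so that $x_n=\sqrt{2D_ft_n}$.

This reduction is formal, and the birth rule expresses the scenario of
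Ref.~\cite{ADMR}, in which each crossing of the spinodal quickly produces
one band. The results below are proved for every piecewise classical
solution \cite{class} of the reduced problem. Its only parameters are $c$
and $D_f$.

We begin by constructing the profile that controls the problem. In the
variables $\xi=x/x_f$, $y=D_f(\xi-1)$, and $\tau=D_f\ln x_f$, eqn
(\ref{FB}) becomes
\be
u_\tau-\xi u_y=\mu_{yy}+c\,\delta(y). \label{frame}
\ee
The {\it critical profile} $U(y)$ is the stationary dilute solution with
$U(0)=u_s$ and $U(\infty)=0$. Regarding the flux $j=|\phi(U)_y|$ as a
function of $U$ (Crocco's transformation), we have
\be
D_f\,j\,j''+\phi'=0,\qquad j'=\pm\xi, \label{crocco}
\ee
with the upper sign ahead of the front. There $j(0)=0$ and $j'(u_s)=1$, or
\be
j(U)=U+\frac1{D_f}\int_0^{u_s}\min(U,v)\,\frac{\phi'(v)}{j(v)}\,dv .
\ee
The right-hand side maps the continuous functions with
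$U\le j\le U+\mu_s/D_f$ compactly into themselves, so a solution exists.
It is unique because $-\phi'/j$ increases with $j$. We write
\be
c_*=j(u_s)=u_s+I,\qquad I=\int_1^\infty U\,d\xi\le\frac{\mu_s}{D_f}.
\label{cstar}
\ee
From $dy=-\phi'\,dU/j$, $j\ge U$, and $\phi'\le2$ it follows that, for
$y\ge0$,
\be
U\le u_se^{-y/2},\qquad \int_y^\infty U\,dy'\le\phi(U),\qquad
\int_y^\infty (y'-y)U\,dy'\le2\phi(U). \label{tails}
\ee

Behind the front the initial values for (\ref{crocco}) are
$j(u_s)=\Delta\equiv c-c_*$ and $j'(u_s)=-1$. For $\Delta>0$ we integrate
towards smaller $U$, with $j$ growing as long as $\xi>0$. Let $\rho$ be
the value of $\xi$ at which $U$ vanishes, with $\rho=0$ if $\xi=0$ is
reached first, and define
\be
\Gamma=\frac2{D_f}\int_\rho^\infty\phi(U)\,\frac{d\xi}{\xi^3}.
\label{Gamma}
\ee
For $\rho=0$ one has $\Gamma=\infty$. For $\rho>0$, multiplying the
stationary form of (\ref{frame}) by $1-\rho/\xi$ and integrating gives
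\be
\int_\rho^\infty U\,d\xi=c(1-\rho)-\rho\,\Gamma . \label{mass}
\ee
Moreover $j\le c-U$ behind the front, and hence
\be
D_f(1-\rho)\ge\Lambda_-\equiv\int_0^{u_s}\frac{\phi'(v)\,dv}{c-v}
>\frac{\mu_s}{c}. \label{foot}
\ee

We start at a time $t_0>0$ from any state with a finite, nonzero number of
bands, none of them wholly ahead of the front, and with
\be
u\le U\quad\mbox{in the dilute part of } x>x_f . \label{env}
\ee
This property is preserved by the comparison principle \cite{class}, since
the boundary value is $0$ at an edge and at most $u_s$ at the front. It is
also the natural late-stage condition: an excess $\int(u-U)_+dx$ in this
region cannot grow, so it disappears on the scale $L$.

Our first result is that {\it infinitely many bands are born if and only
if}
\be
c_*<c<2-\Gamma . \label{window}
\ee
Otherwise at most one band is born after $t_0$. From now on $r(t)$ is the
right edge of the last band, $M=\int_r^\infty u\,dx$ is the mass beyond
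it, and $\tau_n=D_f\ln x_n$.

To show that (\ref{window}) is necessary, we need the slope of $\mu$ at a
birth. The usual Hopf lemma does not apply because $\phi'(u_s)=0$, so we
construct a barrier. Substitution in (\ref{frame}) shows that
$U(y+\theta)$, with $\theta(y,\tau)\ge0$, is a supersolution in $y>0$ if
\be
\theta_\tau+\xi\theta_y(1+\theta_y)+\frac{\theta(1+\theta_y)^2}{D_f}
\le\phi'\big(U(y+\theta)\big)\,\theta_{yy}. \label{barrier}
\ee
Given $R>0$, define $\Sigma(y)$ on $[0,R]$ by
\be
\phi'(U)\,\Sigma''=1+(2+6R/D_f)\,\Sigma',\qquad
\Sigma(0)=0,\quad\Sigma'(0)=1 .
\ee
The singularity at $y=0$ is integrable, since
$\int_0^Rdy/\phi'(U)\le\ln[u_s/U(R)]$. Let $0<\eta\le1/\Sigma'(R)$ and
$\theta=\eta[\Sigma(y)+\tau-\tau_{n+1}]_+$. Using $\Sigma\le R\Sigma'$ and
$\phi'(U(y+\theta))\ge\phi'(U(y))$, one sees that (\ref{barrier}) holds
wherever $\theta>0$. As the minimum of two supersolutions, $U(y+\theta)$
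is then a supersolution on $[0,R]$. It equals $U$ at $y=0$ and at
$\tau=\tau_{n+1}-\Sigma(R)$. It therefore bounds the dilute phase from
above, provided that at $y=R$
\be
u\le U\big(R+\eta\Sigma(R)\big)\quad\mbox{for}\quad
\tau_{n+1}-\Sigma(R)\le\tau\le\tau_{n+1}. \label{hyp}
\ee
At $\tau_{n+1}$ the solution touches this barrier at $y=0$, so
$\mu_y(0^+)\le-c_*(1+\eta)$. Since $\mu$ has a maximum at the front and
its slope jumps there by $-c$, we obtain
\be
0\le\mu_y(0^-)\le\Delta-\eta c_* . \label{hopf}
\ee

Consider two consecutive births. Between them $u<U$ at the left end of the
dilute region ahead of the front. The strong maximum principle then makes
(\ref{env}) strict for $y>0$ and $\tau_n<\tau\le\tau_{n+1}$. Hence
(\ref{hyp}) holds for some small $R$ and $\eta>0$. Equation (\ref{hopf})
now shows that $\Delta>0$. It also shows that $u>U$ just behind the front
at $t_{n+1}$, because $\phi(U)$ has slope $\Delta$ there.

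A new band can overtake the front. Let $t_e\in[t_n,t_{n+1})$ be the last
time at which $r=x_f$, and put $x_e=x_f(t_e)$. After $t_e$, comparison
gives $u\le U$ on all of $x>r$ for as long as $r\ge\rho x_f$, and no birth
is then possible. Thus $\rho>0$, and $r$ first equals $\rho x_f$ at some
front position $x'<x_{n+1}$. Meanwhile
\be
\frac{d}{dt}(2r+M)=c\,\dot x_f-\mu_x(r^-)\ge c\,\dot x_f . \label{balance}
\ee
We integrate this from $x_e$ to $x'$ and bound the final value of $M$ by
means of $u\le U$ and (\ref{mass}). The result is
\be
\rho\,(2-c-\Gamma)\,x'\ge(2-c)\,x_e,\qquad x_n\le x_e\le\rho x' .
\label{key}
\ee
For $c\ge2$ we would have $(2-c)x_e\ge(2-c)\rho x'$, which is incompatible
with $\Gamma>0$. Therefore $c<2$, and (\ref{key}) requires $c<2-\Gamma$.
This proves necessity, and it also yields
\be
1+p_n\ge\frac{2-c}{\rho\,(2-c-\Gamma)}>\frac1\rho . \label{lower}
\ee
In particular, the spacing diverges as $c+\Gamma\to2$ at fixed $D_f$.

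We turn now to sufficiency. Following Baiocchi and Duvaut \cite{BD}, we
work with a time integral of $\mu$. With $\Theta$ the step function, let
\be
z(x,t)=\int_x^\infty(x'-x)\,[u(x',t)-c\,\Theta(x_f-x')]\,dx' ,
\ee
so that $z_t=\mu\ge0$ and $z_{xx}=u-c\,\Theta(x_f-x)$. The function
$Y=(2-c)x-z_x$ obeys $Y_t=-\mu_x$. It is nonincreasing in $x$ inside
bands, and $Y_x=2-u$ behind the front. Along an edge behind the front,
$dY/dt$ thus equals $-\mu_x$ taken on the band side. Hence $Y$ cannot
increase along a left edge or decrease along a right edge. At the front
$Y$ equals $(2-c)x_f$ plus the mass ahead, and at a birth this mass is at
most $Ix_f$. Consequently, for large $n$ and all $t\ge t_n$,
\be
(2-c)\,x_n\le Y(x_n,t)\le(2-c+I)\,x_n . \label{Y}
\ee
For the upper bound, follow the left edge of the band containing $x_n$
back to its birth or to $t_0$. (``Large $n$'' means that $(2-c+I)x_n$
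exceeds the values of $Y$ at the initial left edges.) For the lower bound,
use $Y(x_n)\ge Y(x_f)$ if that band contains the front, and otherwise
follow its right edge back to its last meeting with the front.

In the last band $z_{xx}\ge2-c$, while $z(x_n,t)\ge z(x_n,t_n)\ge0$ and,
by (\ref{Y}), $z_x(x_n,t)\ge-Ix_n$. Until the next birth, therefore,
\be
z(r,t)\ge\tfrac12(2-c)\,\ell^2-Ix_n\ell,\qquad \ell=r-x_n . \label{zband}
\ee

We compare $z$ with a self-similar trial function. Take a continuous
$V(y)\in[0,u_s]$, with $\phi(V)$ piecewise smooth, that equals $U$ ahead
of the front and vanishes below some positive $\xi$. Put
$\hat z=\int_0^t\phi(V)\,dt'$ and
$\hat u=\hat z_{xx}+c\,\Theta(x_f-x)$. Then $\hat u=U$ ahead of the front,
and $-\xi\hat u_y=\phi(V)_{yy}+c\,\delta(y)$. Also
$\hat z\le\hat\Gamma x^2/2$, where $\hat\Gamma$ is the integral
(\ref{Gamma}) for $V$, taken over its support. We require that, for some
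$\gamma,\epsilon>0$,
\be
\hat\Gamma<2-c,\qquad \hat u\ge V\ \mbox{ where }V>0,\qquad
\hat u\ge u_s+\gamma\ \mbox{ for }1-\epsilon<\xi<1 . \label{trial}
\ee
Under condition (\ref{window}) we can take for $V$ the critical profile
belonging to $c-2\gamma$. Then $\hat u=V+2\gamma$ on its support behind
the front, and (\ref{trial}) holds for small $\gamma$ and $\epsilon$ by
continuity.

Let $W=z-\hat z$ on $x\ge r$. If $W_t=\phi(u)-\phi(V)$ is negative, then
$u<V\le\hat u$ and $W_t\ge2(u-V)\ge2W_{xx}$. Thus
$W_t\ge2\min(W_{xx},0)$ everywhere. Equations (\ref{tails}) and
(\ref{zband}) bound the initial and boundary values:
\be
-W(x,t_n)\le4u_s(x_n/D_f)^2e^{-y/2},\qquad
-W(r,t)\le q(\ell)\equiv\tfrac12\hat\Gamma(x_n+\ell)^2
-\tfrac12(2-c)\ell^2+Ix_n\ell . \label{data}
\ee
The quadratic $q$ is concave, and we call its positive root $\ell_0$. By
the maximum principle, $W\ge-E$ for any $E\ge0$ that satisfies
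$E_t=2E_{xx}\ge0$ and dominates these data.

On the other hand, (\ref{env}) gives $W\le0$ and $W_x\ge0$ for
$x\ge\max(r,x_f)$, while $W_{xx}\le-\gamma$ in the dilute part of
$1-\epsilon<\xi<1$. If $r\ge(1-\epsilon)x_f$, it follows that $W(r,t)\le0$,
so $q(\ell)\ge0$. If $r<(1-\epsilon)x_f$, then
$W\le-\gamma\epsilon^2x_f^2/2$ at $\xi=1-\epsilon$. Until the next birth
we thus have
\be
(1-\epsilon)x_f\le x_n+\ell_0\qquad\mbox{or}\qquad
\tfrac12\gamma\epsilon^2x_f^2\le E\big((1-\epsilon)x_f,t\big). \label{alt}
\ee
Here $\ell_0$ is proportional to $x_n$, and $E$ may be chosen as a
constant proportional to $x_n^2$. Either alternative bounds $x_f/x_n$, so
the next band must appear, with $p_n$ bounded independently of $n$. In the
finitely many earlier stages, including the one before the first birth,
$Y$ is still bounded above in the last band. Equation (\ref{zband}) then
holds with other linear and constant terms, and the same argument forces a
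birth. This completes the proof of (\ref{window}).

The criterion differs from the spinodal condition $u_s<c<2-u_s$ in both
directions. For fixed $c\in(u_s,2)$ and large $D_f$ we have
$1-\rho\le\mu_s/(D_f\Delta)$ and so $\Gamma=O(D_f^{-2})$. A fast front
therefore produces bands even when it deposits a linearly stable mixture
with $2-u_s<c<2$. Conversely, integrating (\ref{frame}) and using
(\ref{mass}) shows that the flux at $\xi=\rho$ is $\rho(c+\Gamma)$. Under
(\ref{window}) we then have $j<2\rho$ behind the front, whence
$D_f>\mu_s/[2\rho(1-\rho)]\ge2\mu_s$. A front with $D_f\le4/(3\sqrt3)$
produces no infinite sequence of bands at any concentration.

Next we make the upper bound on the spacing explicit. At $t_{n+1}$ put
$d=x_{n+1}-r$. Equations (\ref{cstar}), (\ref{tails}), and (\ref{env})
give $z\le2\mu_s(x_{n+1}/D_f)^2$ and $-z_x\le Ix_{n+1}$ at the front,
while $z_{xx}\le-(c-u_s)$ between $r$ and the front. Integrating back to
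$r$ and comparing with (\ref{zband}), we find
\be
(2-c)\,\ell^2+(c-u_s)\,d^2\le4\mu_s(x_{n+1}/D_f)^2+2Ix_{n+1}(\ell+d).
\ee
The left-hand side is at least $\sigma(\ell+d)^2$, where
$\sigma=(2-c)(c-u_s)/(2-u_s)$. Since $\ell+d=x_{n+1}-x_n$, this inequality
together with (\ref{foot}) and (\ref{lower}) yields, for all large $n$,
\be
\frac{\Lambda_-}{D_f}\le\frac{p_n}{1+p_n}\le\frac{\Lambda_+}{D_f},\qquad
\Lambda_+=\frac{\mu_s+\sqrt{\mu_s^2+4\sigma\mu_s}}{\sigma}. \label{bounds}
\ee
Both $\Lambda_\pm$ depend on $c$ alone. When $D_f\le\Lambda_+$ the upper
bound is empty, but (\ref{alt}) still bounds $p_n$. Throughout the range
(\ref{window}), then, $x_n$ lies between two growing geometric series.

The widths follow from an estimate of the mass absorbed by a band. Suppose
that $r=x_f=\bar x$ at a time $\bar t\ge t_n$, and let
$\bar t<T\le t_{n+1}$. Put $\alpha=\mu_s/u_s$ and
$\chi={\rm erf}[(x-\bar x)/\sqrt{4\alpha(T-t)}]$. On $x>r$ we have
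$\chi_t=-\alpha\chi_{xx}\ge0$, and $\mu\ge\alpha u$ by concavity.
Multiplying (\ref{FB}) by $\chi$ and dropping the outflow through the edge
gives
\be
M(T)\le\int_{\bar x}^\infty\chi(x,\bar t)\,u(x,\bar t)\,dx
+c\int_{\bar t}^T\chi(x_f,t)\,\dot x_f\,dt . \label{absorb}
\ee
With $\bar t=t_e$ and $T=t_{n+1}$, eqns (\ref{balance}) and (\ref{absorb})
imply $2(r-x_e)\ge c\int(1-\chi)\,dx_f$. By (\ref{foot}) and (\ref{key}),
$x_{n+1}-x_e\ge\ell_1\equiv\Lambda_-x_{n+1}/D_f$. We keep only the part
$x_f-x_e\le\ell_1/2$ of the integral, on which
$T-t\ge\ell_1^2/(4\Lambda_-)$, and obtain
\be
w_n\ge\frac{c\,\Lambda_-}{4D_f}\,
{\rm erfc}\Big(\sqrt{\Lambda_-/4\alpha}\Big)\,x_{n+1}.
\ee

The bands do not grow into a single block. Since $Y_x\le2$ in the gaps and
$Y_x\le0$ in the bands, (\ref{Y}) shows that the total length of the gaps
between $x_n$ and $x_{n+k}$ never falls below
\be
\tfrac12\big[(2-c)(x_{n+k}-x_n)-\mu_sx_n/D_f\big]. \label{gaps}
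\ee
By (\ref{lower}), only a bounded number of consecutive bands can merge, so
$w_n/x_n$ is bounded above as well as below. For $c\le1$ we have
$(2-c)\Lambda_->\mu_s$. In that case every late gap stays open forever,
with a length of order $x_n$.

For fast fronts near the lower threshold the spacing coefficient itself
can be calculated. We shall show that {\it if $D_f\to\infty$ and
$\Delta\to0^+$ with $\ln(1/\Delta)\ll D_f$, then}
\be
p_n=\frac{8+o(1)}{D_f}\,\ln\frac1{c-c_*} \label{loglaw}
\ee
{\it uniformly for large $n$}. Here we may assume $c\le1$. The letter $K$
will denote positive constants independent of $n$, $\Delta$, and $D_f$.

For the upper bound, choose $\phi(V)=\mu_s$ on $-1\le y\le0$ and
$\phi(V)=[\mu_s-(y+1)^2/48]_+$ for $y\le-1$. Then $\hat u=u_s+\Delta$ on
$-1<y<0$. On the rest of the support behind the front, $\xi\ge1/2$ once
$D_f\ge11$, so $\hat u\ge u_s-\omega$ with $\omega=|y+1|/12<u_s$. Since
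$\phi(u_s-\omega)=\mu_s-\sqrt3\,\omega^2-\omega^3\ge\mu_s-3\omega^2=\phi(V)$,
we have $\hat u\ge V$. Thus (\ref{trial}) holds with $\gamma=\Delta$,
$\epsilon=1/D_f$, and $\hat\Gamma\le K/D_f^2$, and births continue
forever. Furthermore $\ell_0\le Kx_n/D_f$ and $q\le K(x_n/D_f)^2$, so the
data (\ref{data}) are dominated by
\be
E=K(x_n/D_f)^2\exp[-\beta(x-x_n)+2\beta^2(t-t_n)],\qquad
\beta=\frac{D_f}{2(x_n+x_{n+1})}.
\ee
At $t=t_{n+1}$ we have $t-t_n=(x_{n+1}-x_n)/4\beta$, and either
alternative in (\ref{alt}) gives
\be
\frac{D_f\,p_n}{8+4p_n}\le\ln\frac1\Delta+K .
\ee
This is the upper half of (\ref{loglaw}).

For the lower bound we follow the deficit that a band creates ahead of the
front. Let $s=\tau-\tau_n$, and note that the next birth occurs at
$s_*=D_f\ln(1+p_n)\ge\Lambda_->\mu_s$. Let $\tilde u$ equal $u$ in the
dilute phase and $0$ in the bands. As $D_f\to\infty$, $U$ tends locally
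uniformly in $y\ge0$ to the positive profile with $j=U$. Equation
(\ref{absorb}) with $\bar t=t_n$, combined with (\ref{env}), therefore
gives
\be
\int_0^\infty(U-\tilde u)\,dy\ge K^{-1}\sqrt s-Ks
\ee
for small $s$. This is bounded away from zero on a fixed interval
$s_0/2\le s\le s_0$ with $s_0<\mu_s/2$. By (\ref{tails}), at least half of
this deficit lies in a fixed compact part of $y>0$.

Now $\tilde u$ is a subsolution of (\ref{frame}) in $y>0$, and
$\phi'(U)\le\phi'(\tilde u)\le2$. Hence $U-\tilde u$ is a nonnegative
supersolution of a linear equation that is uniformly parabolic on compact
parts of $y>0$. The weak Harnack inequality \cite{Harnack} yields
\be
U-\tilde u\ge K^{-1}\quad
\mbox{on each fixed compact subset of }\{y>0,\ s>s_0\}. \label{deficit}
\ee

To continue this bound to large $s$, fix $k\in(0,1)$, put
$\lambda=1/8+8k^2$, and consider
\be
\theta=\eta_0\,e^{-\lambda s}f(y),\qquad
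f=e^{(y-R_0)/4}\sin^2[k(y-R_0)],\qquad R_0\le y\le R_0+\pi/k .
\ee
One checks that $2f''-f'+\lambda f=4k^2e^{(y-R_0)/4}$, while $f$, $|f'|$,
and $|f''|$ are at most $Ke^{(y-R_0)/4}$. Inequality (\ref{barrier})
therefore holds if we first take $R_0$ large, so that $\phi'$ is close to
$2$, and then take $D_f$ large and $\eta_0$ small. By (\ref{deficit}), a
further decrease of $\eta_0$ ensures $\tilde u\le U(y+\theta)$ at $s=1$.
This inequality persists, because $\theta$ vanishes at both ends of the
interval.

Take $R=R_0+\pi/2k$. If $s_*\ge1+\Sigma(R)$, we have just verified
(\ref{hyp}) with $\eta=K^{-1}e^{-\lambda s_*}$. If $s_*$ is smaller, we
use instead a small $R$ with $\Sigma(R)<\mu_s/4$, and (\ref{deficit})
gives (\ref{hyp}) with $\eta=K^{-1}$. In both cases (\ref{hopf}) implies
$\Delta\ge K^{-1}e^{-\lambda s_*}$, that is,
\be
D_f\ln(1+p_n)\ge\frac{\ln(1/\Delta)}{1/8+8k^2}-K ,
\ee
with $K$ depending only on $k$. Since $k$ is arbitrary, (\ref{loglaw})
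follows.

We can now examine the Matalon-Packter law. For reagents with a common
diffusion constant $D$, the front obeys ${\rm erfc}\,\zeta=2b_0/(a_0+b_0)$,
where $\zeta^2=D_f/2D$ \cite{GR}. The flux of $A$ into the front, divided
by $\dot x_f$, is the deposited concentration
$c_0=b_0e^{-\zeta^2}/(\sqrt\pi\,\zeta\,{\rm erfc}\,\zeta)$. With the
concentration of the precipitate as the unit, $c=2c_0$. Thus $c\to2b_0$
and $D_f\simeq2D\ln(a_0/b_0)$ as $a_0\to\infty$. For $u_s<2b_0<2$, eqn
(\ref{bounds}) becomes
\be
\frac{\Lambda_-(2b_0)-o(1)}{2D\ln(a_0/b_0)}\le p_n\le
\frac{\Lambda_+(2b_0)+o(1)}{2D\ln(a_0/b_0)} .
\ee
No choice of $F$ and $G$ is compatible with both bounds: the upper one
forces $F=0$, and the lower one then excludes a decay as $b_0/a_0$. In the
late stage of this model, (\ref{MP}) can only be a fit over a finite range
of $a_0$. The scaling $p\sim1/D_f$ behind this conclusion agrees with the
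approximate formulas for other models \cite{Antal98,FW}.

The vanishing of $F$ can be checked on eqn (\ref{CH}) directly, without
the reduction or the birth rule. Consider gaps $[x_-,x_+]$ with
$x_-\to\infty$ and $x_+/x_-$ tending to a constant greater than one.
Suppose that $u$ stays within $o(1)$ of $[0,u_s]$ in each gap while the
front crosses it. Multiply (\ref{CH}) by a smooth $\psi(x)\ge0$ of fixed
rescaled shape, supported in the gap, with $\psi''\ge-1$, and integrate
over the crossing time. The fourth-order term is of relative order
$x_-^{-2}$, and to leading order
\be
(c-u_s)\int\psi\,dx\le\mu_s\,(x_+-x_-)\,\frac{x_+^2-x_-^2}{2D_f}.
\ee
Letting $\psi$ approach $(x-x_-)(x_+-x)/2$ gives, for $c>u_s$, the
limiting bound $(x_+-x_-)/(x_++x_-)\le6\mu_s/[D_f(c-u_s)]$. In a geometric
pattern the gaps occupy a fraction $1-c/2$ of each period \cite{Racz}, so
again $p=O(1/D_f)$.

In conclusion, the late stage of the spinodal scenario is governed by one
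self-similar profile. This profile decides exactly when banding continues
forever, and it bounds the positions, widths, and gaps on both sides. The
spacing diverges at both ends of the banding range, at least as a simple
pole at the upper end and, for fast fronts, logarithmically at the lower
one.

Some questions remain open. We have confined $p_n$ to an interval, whose
relative width vanishes in the limit (\ref{loglaw}), but we have not
proved that $p_n$ converges at fixed $c$ and $D_f$. Nor have we proved the
existence of piecewise classical solutions of (\ref{FB}), or the
convergence of (\ref{CH}) to them. The last problem calls for control of
the instability through which a band is born.

\end{document}
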